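\documentclass[11pt]{amsart}

\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ns}{\nabla^{\rm s}}
\newcommand{\trac}{\mathsf t}
\newcommand{\dir}{\mathsf e}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Inverse Signorini Obstacle Problem]{Logarithmic Stability in the Inverse Signorini Obstacle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of a rigid obstacle in frictionless unilateral contact with an isotropic elastic body from one boundary measurement. For the Lam\'e system and for the scalar model, we improve the known double logarithmic stability estimate to a logarithmic one, which is optimal up to the exponent. The main step is a polynomial lower bound for the strain near a boundary on which the traction takes values in a pointed cone.
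\end{abstract}

\maketitle

\section{Introduction}

A rigid body embedded in an elastic solid need not be bonded to it. Under load, the solid presses against the body on one part of the interface and separates from it on the rest, and neither part is known in advance. This is the Signorini problem. The inverse Signorini obstacle problem asks for the shape of the body, given one displacement of the outer surface and the resulting traction. Uniqueness for smooth obstacles was proved by de Hoop, Lassas, Lu, Oksanen and Zhao \cite{DLLOZ}; related inverse problems for variational inequalities are treated in \cite{CLLOZ,Z}.

The best stability result so far is due to Wang \cite{W}, who obtained the modulus $(\log|\log\varepsilon|)^{-c}$ for $C^{2,\alpha}$ obstacles. That estimate is unconditional for the Laplace equation. For homogeneous isotropic elasticity it assumes uniform regularity of the displacement gradient at the contact boundary. Wang obtains a single logarithm for scalar data of one sign, when the contact condition becomes linear, and leaves open the optimal rate when contact and separation both occur \cite[Remark 2.6]{W}. We show that this rate is a single logarithm. Our result covers both the scalar model and inhomogeneous isotropic elasticity, and assumes no regularity of the solution.

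Our starting point is the treatment of the inverse fault friction problem by de Hoop, Lassas, Lu and Oksanen \cite{DLLO}. They apply unique continuation to a weakly coupled system for the displacement and its derivatives, but only at a small distance from the contact surface, where interior regularity costs a power of that distance. They estimate the remaining layer separately, recover the traction by solving the equation for normal derivatives, and use the contact law last. We carry out this scheme inside a Carleman weight, where it turns out that the sign of the contact pressure is enough to control the layer.

For comparison, logarithmic stability for unknown boundaries with linear scalar boundary conditions is due to Alessandrini, Beretta, Rosset and Vessella \cite{ABRV}. For elastic cavities, Morassi and Rosset \cite{MR} proved a double logarithmic estimate, and a single logarithm was reached in the plane in \cite{MRV}. As explained in \cite{ARV}, the second logarithm comes from the lack of a bound for the vanishing order at the boundary.

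\medskip
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with connected $C^2$ boundary, and let $\Sigma\subset\p\Omega$ be open and nonempty. We treat two models at once.
\begin{itemize}
\item[(E)] The function $u$ is $\R^n$-valued, $\ns u=\frac12(\nabla u+\nabla u^T)$, $\sigma(u)=2\mu\ns u+\lambda(\dv u)I$, and $\mathcal R$ is the space of infinitesimal rigid motions.
\item[(S)] The function $u$ is scalar, $\ns u=\nabla u$, $\sigma(u)=\mu\nabla u$ (a row vector), and $\mathcal R$ is the space of constants.
\end{itemize}
The coefficients are known and satisfy
\begin{equation}\label{coeff}
\|\lambda\|_{C^{1,1}(\R^n)}+\|\mu\|_{C^{1,1}(\R^n)}\le C_0,\qquad \mu\ge c_0,\qquad 2\mu+n\lambda\ge c_0>0.
\end{equation}
Fix $r_0,M_0>0$ and $\alpha\in(0,1)$. The class $\mathcal A$ of obstacles consists of the nonempty open sets $O\subset\Omega$ such that $\dist(O,\p\Omega)\ge r_0$, the set $\Omega\setminus\overline O$ is connected, and every point of $\p O$ is the origin of orthonormal coordinates $(x',x_n)$ in which
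$$O\cap B_{r_0}=\{x_n<\psi(x')\}\cap B_{r_0},\qquad \psi(0)=0,\quad\nabla\psi(0)=0,\quad\|\psi\|_{C^{2,\alpha}}\le M_0.$$
The prescribed displacement $u_0$ satisfies
\begin{equation}\label{data}
\|u_0\|_{H^{1/2}(\p\Omega)}\le C_1,\qquad \inf_{\mathsf r\in\mathcal R}\|u_0-\mathsf r\|_{L^2(\p\Omega)}\ge c_1>0.
\end{equation}
Let $\nu$ be the outward unit normal of $\Omega\setminus\overline O$. Let $\mathcal K$ be the set of $v\in H^1(\Omega\setminus\overline O)$ with $v=u_0$ on $\p\Omega$ which satisfy $v\cdot\nu\le0$ on $\p O$ in case (E), and $v\ge0$ on $\p O$ in case (S). The Signorini solution is the unique $u\in\mathcal K$ with
\begin{equation}\label{VI}
\int_{\Omega\setminus\overline O}\sigma(u):\nabla(v-u)\ge0\qquad\text{for all }v\in\mathcal K.
\end{equation}
In case (E) this says that $\dv\sigma(u)=0$, and that $\sigma(u)\nu=-P\nu$ on $\p O$ with a pressure $P\ge0$ that vanishes where $u\cdot\nu<0$. We write $d_H$ for the Hausdorff distance.

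\begin{theorem}\label{main}
Assume \eqref{coeff} and \eqref{data}, in either of the cases {\rm(E)} and {\rm(S)}.
\begin{enumerate}[(1)]
\item Let $u_1,u_2$ be the Signorini solutions for $O_1,O_2\in\mathcal A$, and let $0<\varepsilon<1/2$. If
\begin{equation}\label{error}
\|\sigma(u_1)\nu-\sigma(u_2)\nu\|_{H^{-1/2}(\Sigma)}\le\varepsilon,
\end{equation}
then
$$d_H(\p O_1,\p O_2)\le C|\log\varepsilon|^{-c}.$$
Here $C,c>0$ depend only on $\Omega,\Sigma,\lambda,\mu,r_0,M_0,\alpha,C_1,c_1$.
\item Let $\Omega=B_4$, let $\lambda,\mu$ be constant, and let $r_0$ be small and $M_0$ large. Then for every small $\varepsilon$ there are $O_1,O_2\in\mathcal A$ which satisfy \eqref{error} and $d_H(\p O_1,\p O_2)\ge|\log\varepsilon|^{-C}$.
\end{enumerate}
\end{theorem}

The obstacles may have several components, and nothing is assumed about the contact sets. Part (2) is the entropy argument of Mandache \cite{Ma} and Di Cristo and Rondi \cite{DR}; a scalar version is in \cite[Remark 2.6]{W}.

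Part (1) rests on a local result. Let $\psi\in C^{1,1}$ satisfy $\psi(0)=0$, $\nabla\psi(0)=0$ and $|\nabla^2\psi|\le1/10$ for $|x'|\le1$. Put
$$d(x)=x_n-\psi(x'),\qquad\omega=\{d>0\},\qquad\omega_r=\omega\cap B_r.$$
Let $\dir=e_n$ in case (E) and $\dir=1$ in case (S).

\begin{theorem}\label{order}
Assume \eqref{coeff}. Let $u\in H^1(\omega_1)$, and suppose that there is a vector Radon measure $\trac$ on $\p\omega\cap B_1$ such that
\begin{equation}\label{cone}
|\trac|\le K\,\trac\cdot\dir
\end{equation}
and $\int_\omega\sigma(u):\nabla w=\int w\cdot d\trac$ for all Lipschitz $w$ with compact support in $B_1$. If $\|\ns u\|_{L^2(\omega_1)}\le1$ and $\|\ns u\|_{L^2(B(e_n/2,1/4))}\ge m_0>0$, then
$$\|\ns u\|_{L^2(B(re_n,r/4))}\ge c\,r^Q,\qquad0<r\le1/2,$$
where $c,Q>0$ depend only on $n,c_0,C_0,K,m_0$.
\end{theorem}

Condition \eqref{cone} involves only the traction. In a small enough neighborhood it holds for unilateral contact with any gap function, and also for Coulomb friction with any bounded coefficient. For the scalar thin obstacle problem, vanishing orders at contact points can be bounded with the frequency function \cite{ACS} or with Carleman estimates \cite{KRS}. Both methods use the complementarity condition. To bound the elastic strain from below one must subtract rigid motions, which destroys complementarity but preserves \eqref{cone}.

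\smallskip
Section \ref{sec-layer} proves the weighted estimate for the boundary layer. In Section \ref{sec-prop} we combine it with an interior Carleman estimate and obtain the lower bound $\exp(-Cr^{-\beta})$ for every $\beta>0$. This is enough to compare $u$ with solutions of the flat problem, which gives Theorem \ref{order} in Section \ref{sec-order}. The inverse problem is treated in Section \ref{sec-inverse}.

\section{Boundary layer}\label{sec-layer}

Throughout, $p=1+1/n$, so that $p<n/(n-1)$. The letter $a$ denotes exponents $a\ge1$ which depend only on $n$ and may increase from line to line. We consider the equation
\begin{equation}\label{weak}
\int_\omega\sigma(v):\nabla w=\int_\omega(F:\nabla w+f\cdot w)+\int_{\p\omega}w\cdot d\trac
\end{equation}
for compactly supported Lipschitz $w$, which need not vanish on $\p\omega$. We call $v$ \emph{unilateral} with sources $F,f$ if \eqref{cone} holds for some constant unit vector $\dir$. We call $v$ \emph{free} if $F$, $f$ and $\trac$ vanish. If $v$ is unilateral and $\chi\ge0$ is a cutoff, then $\chi v$ is unilateral with measure $\chi\trac$ and sources
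\begin{equation}\label{cutoff}
\chi F+O(|\nabla\chi||v|),\qquad\chi f+O\big(|\nabla\chi|(|\nabla v|+|F|)\big).
\end{equation}

We use three classical facts on the traction problem with constant coefficients in $\omega=\R^n_+$; see \cite{ADN}. First, for compactly supported $F\in L^p$ and $\trac$, and $f=0$, there is a solution with
\begin{equation}\label{solve}
\|\nabla v\|_{L^p(B_s^+)}\le C\big(\|F\|_{L^p}+s^{1-n+n/p}|\trac|(\R^{n-1})\big)\qquad\text{for all }s>0.
\end{equation}
This is the Calder\'on--Zygmund estimate together with the bound $C|y|^{1-n}$ for the gradient of the Poisson kernel. Second, on any unit ball $B$,
\begin{equation}\label{local}
\|\nabla v\|_{L^p(B\cap\omega)}\le C\big(\big\||v|+|F|+|f|\big\|_{L^p(2B\cap\omega)}+|\trac|(2B)\big).
\end{equation}
Third, free $W^{1,p}$ solutions are smooth up to the flat boundary, with scale invariant estimates for all derivatives.

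\smallskip
We begin with constant coefficients in the half-space. Put $Y=(Y_1,Y_2)=(v,(\sigma(v)-F)e_n)$. The coefficient of $\p_nv$ in $Y_2$ is invertible, so \eqref{weak} can be solved for the normal derivatives:
\begin{equation}\label{first-order}
\p_nY=A(\nabla')Y+g,\qquad Y_2|_{y_n=0}=-\trac.
\end{equation}
Here $A$ is a matrix polynomial, and $g$ is linear in $F,\nabla'F,f$ with constant coefficients.

\begin{lemma}\label{ode}
Let $z\in\mathbb C^{n-1}$, $|z|\le M$, $0\le b\le M$ and $R\ge1$. If $Z'=(A(z)+b)Z+g$ on $[0,2R]$, then
$$\sup_{[0,R]}|Z|\le C_MR^a\Big(\int_R^{2R}|Z|+\int_0^{2R}|g|+|Z_2(0)|\Big).$$
If $z$ is real, the last term can be omitted.
\end{lemma}

\begin{proof}
We treat case (E); dot products are bilinear. The determinant of the Lam\'e symbol at $(z,k)$ is $\mu^{n-1}(\lambda+2\mu)(z\cdot z+k^2)^n$. Hence $A(z)$ has characteristic polynomial $(k^2-\kappa^2)^n$, where $\kappa^2=-z\cdot z$ and $\operatorname{Re}\kappa\ge0$. By triangularization, a bounded matrix $T$ whose eigenvalues have real part at most $1/R$ satisfies $|e^{sT}|\le CR^a$ for $0\le s\le2R$. Choose $s_0\in[R,2R]$ with $|Z(s_0)|\le\int_R^{2R}|Z|$.

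If $\operatorname{Re}\kappa\le b+1/R$, we take $T=-(A(z)+b)$ and solve backward from $s_0$. This gives the estimate without the last term. Real $z$ belong to this case, because then $\operatorname{Re}\kappa=0$.

Let $\operatorname{Re}\kappa>b+1/R$. Integrating the resolvent over circles of radius $1/R$ shows that the spectral projections $\Pi_\pm$ for $\pm\kappa$ have norm at most $CR^a$. We solve for $\Pi_+Z$ backward from $s_0$, and for $\Pi_-Z$ forward from $0$. It then remains to prove that
\begin{equation}\label{lop}
|Y|\le CR^a|Y_2|\qquad\text{for }Y\in\operatorname{ran}\Pi_-.
\end{equation}
Put $N=(z,-\kappa)$, so that $N\cdot N=0$, and put $\theta=(\lambda+\mu)/(\lambda+3\mu)$. Substitution shows that
$$v=(\eta+y_n\ell N)e^{N\cdot y},\qquad\eta\in\mathbb C^n,\quad j=N\cdot\eta,\quad\ell=\theta j/\kappa,$$
solves the Lam\'e system. By dimension, the Cauchy data of these solutions fill $\operatorname{ran}\Pi_-$. They are $Y_1=\eta$ and
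$$Y_2=\big(\lambda(1-\theta)-\mu\theta\big)je_n-\mu\kappa\eta+\mu(\ell+\eta_n)N.$$
Thus
$$N\cdot Y_2=-(\lambda+\mu)(1-\theta)\kappa j,\qquad e_n\cdot Y_2=\big(\lambda(1-\theta)-2\mu\theta\big)j-2\mu\kappa\eta_n.$$
So $Y_2$ determines $j,\ell,\eta_n,\eta$ in turn, each with one division by $\kappa$. Since $|\kappa|\ge1/R$ and $\lambda+\mu\ge c_0/n$, this proves \eqref{lop}. In case (S) the proof is the same, with $Y_2=-\mu\kappa Y_1$ on $\operatorname{ran}\Pi_-$.
\end{proof}

For $b\in\R^n$ and an interval $I$, write
$$[G]_I=\sup_{B}\|e^{b\cdot y}G\|_{L^p(B\cap\{y_n\in I\})},$$
where $B$ runs over all unit balls. The next lemma uses the cone condition as follows. At zero tangential frequency no boundary condition is needed, so an average of $\trac$ is under control. By \eqref{cone}, this average controls the mass of $\trac$, and hence all other frequencies.

\begin{lemma}\label{flat}
Let the coefficients be constant, $|b|\le M_1$, $b_n\ge0$ and $R\ge4$. Let $v\in H^1$ be unilateral in $\{0\le y_n<2R\}$ with sources $F,f\in L^2$, all compactly supported in $y'$. Then
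$$\big[|v|+|\nabla v|\big]_{(0,R)}\le CR^a\mathcal E,\qquad\mathcal E:=\big[|v|+|\nabla v|\big]_{(R,2R)}+\big[|F|+|f|\big]_{(0,2R)},$$
where $C$ depends only on $n,c_0,C_0,K,M_1$.
\end{lemma}

\begin{proof}
All convolutions are in $y'$. Let $M$ be a large constant, to be fixed at the end. Let $\phi$ be a Schwartz function with $\widehat\phi$ supported in the unit ball. For $|\xi|\le2M$ and $0<\delta<1$, set
$$\phi_\xi(y')=\delta^{n-1}\phi(\delta y')e^{i\xi\cdot y'},\qquad Z_\xi=\phi_\xi*(e^{b\cdot y}Y),\qquad g_\xi=\phi_\xi*(e^{b\cdot y}g).$$
Let $\trac^b=e^{b'\cdot y'}\trac$, and let $[\trac]$ be the supremum of $|\trac^b|(B)$ over unit balls. By \eqref{first-order},
$$\p_nZ_\xi=(A(i\xi-b')+b_n)Z_\xi+g_\xi+\big(A(\nabla'-b')-A(i\xi-b')\big)Z_\xi.$$
The Fourier transform of $Z_\xi$ is supported in $B(\xi,\delta)$. So the last term is the convolution of $Z_\xi$ with a kernel of $L^1$ norm at most $C\delta$. The suprema of $|\phi_\xi|+|\nabla\phi_\xi|$ over the unit lattice cubes have bounded sum. Therefore, for every $y'$,
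$$\int_R^{2R}|Z_\xi|\,dy_n+\int_0^{2R}|g_\xi|\,dy_n\le CR\,\mathcal E,\qquad|\phi_\xi*\trac^b|\le C[\trac].$$
Apply Lemma \ref{ode} for each $y'$ and take the supremum. If $\delta$ is a small multiple of a suitable negative power of $R$, the convolution term is absorbed, and
\begin{equation}\label{piece}
\sup_{0\le y_n\le R}|Z_\xi|\le CR^a(\mathcal E+[\trac]).
\end{equation}
For $\xi=0$ the term $[\trac]$ is absent.

First take $\xi=0$ and $\phi\ge0$, with $\phi\ge1$ on the unit ball. By \eqref{cone},
$$\delta^{n-1}|\trac^b|(B(y',1))\le K(\phi_0*\trac^b)(y')\cdot\dir\le K|Z_0(y',0)|.$$
Hence $[\trac]\le CR^a\mathcal E$.

Next choose $\phi$ so that $O(\delta^{1-n})$ of the functions $\widehat{\phi_\xi}$ sum to one on $B(0,M)$. Let $\Pi_M$ be a smooth cutoff to tangential frequencies in $B(0,M)$, and put $V=e^{b\cdot y}v$. Summing \eqref{piece} gives $|\Pi_MV|\le C_MR^a\mathcal E$ for $y_n\le R$. The remainder $V-\Pi_MV$ is the convolution of $\nabla'V$ with a kernel of $L^1$ norm $O(1/M)$. Thus
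$$[v]_{(0,R)}\le C_MR^a\mathcal E+CM^{-1}\big[|v|+|\nabla v|\big]_{(0,R)}.$$
By \eqref{local}, $[\nabla v]_{(0,R)}\le C([v]_{(0,R)}+\mathcal E+[\trac])$. In the last two inequalities $C$ does not depend on $M$, so a large $M$ finishes the proof.
\end{proof}

We return to curved boundaries and variable coefficients. Write $|Dv|=|v|+|\nabla v|$.

\begin{proposition}\label{layer}
There is $\gamma\in(0,1/2)$, depending only on $n$, with the following property. Let $|\nabla\psi|,|\nabla^2\psi|\le1/10$ for $|x'|\le L$. Let $\Phi$ be $C^{1,1}$ on $\{0\le d\le1/2\}\cap B_L$, with $\nabla\Phi\cdot\nabla d\ge0$ on $\p\omega\cap B_L$. Let $v\in H^1(\omega)$ be unilateral with sources $F,f\in L^2$, all supported in $B_{L-1}$. Then for $\tau\ge\tau_0$ and $h=\tau^{\gamma-1}$,
$$\|e^{\tau\Phi}Dv\|_{L^p(0<d<h)}\le\tau^a\Big(\|e^{\tau\Phi}Dv\|_{L^p(h<d<2h)}+\big\|e^{\tau\Phi}(|F|+|f|)\big\|_{L^p(0<d<2h)}\Big).$$
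Here $\tau_0$ depends only on $n,c_0,C_0,K,L$ and $\|\Phi\|_{C^{1,1}}$.
\end{proposition}

\begin{proof}
Let $X_I$ be the supremum, over balls $B$ of radius $1/\tau$, of the norm of $e^{\tau\Phi}(|v|+\tau^{-1}|\nabla v|)$ in $L^p(B\cap\{d\in I\})$. Let $S$ be the source norm in the statement.

Fix $\bar x\in\p\omega$. Multiply $v$ by a cutoff $\chi(x')\ge0$ at scale $\tau^{-1/2}$ which equals one for $|x'-\bar x'|\le\tau^{-1/2}$. The volume preserving map
$$\Psi(x)=\big(x',\,d(x)+\psi(\bar x')+\nabla\psi(\bar x')\cdot(x'-\bar x')\big)$$
takes $\p\omega$ to its tangent plane at $\bar x$. On $\{0<d<2h\}\cap\operatorname{supp}\chi$ we have $\nabla\Psi=I+O(\tau^{-1/2})$ and $\Psi(x)=x+O(\tau^{-1})$. Put $y=\tau\mathcal O(\Psi(x)-\bar x)$, where the rotation $\mathcal O$ takes the inward normal at $\bar x$ to $e_n$. In case (E), rotate the components of $v$ as well.

The layer $\{0<d<h\}$ becomes $\{0<y_n<R\}$ with $R=\tau^\gamma/|\nabla d(\bar x)|$. Moreover,
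$$\tau\Phi(x)=\tau\Phi(\bar x)+b\cdot y+O(1),\qquad b=\mathcal O\nabla\Phi(\bar x),\quad b_n\ge0.$$
The dilation multiplies the two sources in \eqref{cutoff} by $\tau^{-1}$ and $\tau^{-2}$, respectively. Freeze the coefficients at $\bar x$ and move the difference into the first source. Then $\chi v$ is a unilateral solution of the flat problem, with sources bounded by
$$C(|F|+|f|)+C\tau^{-1/2}(|v|+\tau^{-1}|\nabla_xv|).$$
Applying Lemma \ref{flat} and taking the supremum over $\bar x$, we get
$$X_{(0,h)}\le C\tau^{a\gamma}\big(X_{(h,2h)}+S+\tau^{-1/2}X_{(0,h)}\big).$$
With $\gamma=1/(4a)$, the last term is absorbed for large $\tau$. The proposition follows because $O(\tau^n)$ balls of radius $1/\tau$ cover $B_L$.
\end{proof}

\section{Propagation of smallness}\label{sec-prop}

Away from the boundary we use a weakly coupled system, as in \cite{DLLO}. Let $\dv\sigma(u)=0$. In case (E), put $q=(\lambda+2\mu)\dv u$ and $U=(u,q)$. The equation gives $|\Delta u|\le C|\nabla U|$, and its divergence gives
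$$\Delta q=2\p_j\big((\p_j\mu)\dv u-(\p_i\mu)\p_ju_i\big)=2\nabla\mu\cdot(\nabla\dv u-\Delta u)+O(|\nabla u|).$$
In case (S), put $U=u$. In both cases interior regularity shows that $U\in H^2_{\rm loc}$ and that, for $s\le1$,
\begin{equation}\label{system}
|\Delta U|\le C|\nabla U|,\qquad\|U\|_{H^1(B(x,s))}\le Cs^{-a}\|u\|_{L^p(B(x,2s))}.
\end{equation}

We also use the interior three-ball inequality \cite{AM,ARRV}. There is $\vartheta\in(0,1)$ such that solutions in a small ball $B_{8s}$ satisfy
\begin{equation}\label{three}
\|u\|_{L^2(B_{2s})}\le C\|u\|_{L^2(B_s)}^\vartheta\|u\|_{L^2(B_{8s})}^{1-\vartheta}.
\end{equation}
By the Korn and Caccioppoli inequalities, the same holds for $\ns u$ in place of $u$. Korn's inequality in $L^p$ holds on the sets $\omega_r$ with uniform scaled constants, since each is star-shaped with respect to a ball of comparable radius.

In this section and the next, $u$ is as in Theorem \ref{order}, and
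$$E(r)=\|\ns u\|_{L^p(B(re_n,r/4))}.$$
The weight below increases into the domain, as in Lebeau and Robbiano \cite{LR}. We arrange this by centering it at an interior point; compare \cite{KN}.

\begin{lemma}\label{three-bdry}
Let $0<\beta<1$ and $k\ge2$, and put $\theta=k^{-\beta}/100$. There are $C$ and $r_*\in(0,1/k)$, depending only on $n,c_0,C_0,K,\beta,k$, such that
$$\|\ns u\|_{L^p(\omega_{kr})}\le CE(r)^\theta\qquad\text{for }0<r\le r_*.$$
\end{lemma}

\begin{proof}
Let $\kappa=(k+1)^{-\beta}$. Define $T$ by $T^{-\beta}=\kappa/4$, and put $L=T+5$. Dilate so that $r$ becomes $1$. If $r_*$ is small, then $u$ is defined in $\omega_L$ and $\psi$ is as small as we wish in $C^{1,1}(\{|x'|\le L\})$. Put
$$\varphi(x)=|x-e_n|^{-\beta},\qquad X=\|Du\|_{L^p(B(e_n,1/4))},\qquad Y=\|Du\|_{L^p(\omega_L)}.$$
On $\p\omega\cap B_L$ we have $(e_n-x)\cdot\nabla d=1-\psi+x'\cdot\nabla\psi\ge1/2$. Hence $\Phi=\varphi-\delta d$ satisfies the hypothesis of Proposition \ref{layer} for a small fixed $\delta>0$. With $h=\tau^{\gamma-1}$, set
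\begin{gather*}
G=\{1/8<|x-e_n|<T+1,\ d>h/4\},\qquad G'=\{|x-e_n|<T+1,\ 0<d<h/2\},\\
\mathcal N(\cdot)=\|e^{\tau\varphi}Du\|_{L^p(\cdot)},\qquad\mathcal E=e^{16\tau}X+e^{\kappa\tau/4}Y.
\end{gather*}

As a function of $s=|x-e_n|$, the weight satisfies $\varphi''+\varphi'/s=\beta^2s^{-\beta-2}>0$. This is H\"ormander's condition for the Laplacian \cite[Chapter 8]{H}. So for large $\tau$,
$$\tau^{1/2}\|e^{\tau\varphi}DV\|_{L^2}\le C\|e^{\tau\varphi}\Delta V\|_{L^2}$$
for all $V\in H^2$ supported in $\{1/16\le|x-e_n|\le T+2\}$. Take $V=\eta U$. Here the smooth cutoff $\eta$ is supported in this shell, equals one on $G$, vanishes for $d<h/8$, and satisfies $|\nabla^j\eta|\le C\tau^j$. By the first part of \eqref{system}, only terms supported in $\operatorname{supp}\nabla\eta$ remain after absorption. We estimate them by the second part of \eqref{system} on balls of radius $1/\tau$, where $e^{\tau\varphi}$ varies by a bounded factor. Since $1/\tau\ll h$, this gives
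\begin{equation}\label{inner}
\mathcal N(G)\le\tau^a\big(\mathcal N(G')+\mathcal E\big).
\end{equation}

Now apply Proposition \ref{layer} to $\chi u$, where $\chi\ge0$ equals one on $B(e_n,T+1)$ and is supported in $B(e_n,T+2)$. Outside $B(e_n,T+1)$, and in particular on the support of the sources, we have $\Phi\le\kappa/4$. Also $\varphi\le\Phi+\delta h/2$ on $G'$, while $\Phi\le\varphi-\delta h$ for $d>h$. Therefore
\begin{equation}\label{outer}
\mathcal N(G')\le\tau^a\big(e^{-\delta\tau^\gamma/2}\mathcal N(G)+e^{\delta\tau^\gamma/2}\mathcal E\big).
\end{equation}
For large $\tau$, \eqref{inner} and \eqref{outer} give $\mathcal N(G\cup G')\le e^{\kappa\tau/4}\mathcal E$. Since $\varphi\ge\kappa$ on $\omega_k$,
$$\|Du\|_{L^p(\omega_k)}\le C\big(e^{16\tau}X+e^{-\kappa\tau/2}Y\big).$$
After enlarging $C$ this holds for all $\tau\ge0$. We optimize in $\tau$ and use $\kappa/(32+\kappa)\ge\theta$ and $X\le Y$, which gives the bound $CX^\theta Y^{1-\theta}$.

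Subtracting an element of $\mathcal R$ from $u$ does not change $\trac$. By Korn's inequality we can do so in such a way that $X$ and $Y$ are bounded by constant multiples of the corresponding norms of $\ns u$. Undoing the dilation proves the lemma.
\end{proof}

\begin{proposition}\label{subexp}
For every $\beta>0$ there is $C_\beta$ such that $E(r)\ge\exp(-C_\beta r^{-\beta})$ for $0<r\le1/2$.
\end{proposition}

\begin{proof}
It suffices to prove the bound with exponent $2\beta$, where $\beta<1$. Choose $k$ so large that $100k^\beta\le(k/2)^{2\beta}$. Put $\ell(r)=\log(C'/E(r))$. If $C'$ is large, Lemma \ref{three-bdry} gives
$$\ell(r)\le\theta^{-1}\ell(kr/2)\le(k/2)^{2\beta}\ell(kr/2),\qquad r\le r_*.$$
Thus $r^{2\beta}\ell(r)$ is bounded by its supremum over $[r_*,1/2]$. That supremum is bounded in terms of $m_0$, by \eqref{three} along a chain of balls and interior estimates.
\end{proof}

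\section{Vanishing order}\label{sec-order}

Let $\sigma_0$ be the stress with coefficients frozen at the origin. In this section, free solutions are those of $\sigma_0$ in the half-space. Write
$$m_v(s)=s^{1-n/p}\|\nabla v\|_{L^p(B_s^+)}.$$
If $v$ is homogeneous of degree $k$, then $m_v(s)$ is proportional to $s^k$. We need two lemmas on free solutions, with constants that are polynomial in the degree. The first rests on a reflection principle of the kind found by Duffin \cite{D}.

\begin{lemma}\label{taylor}
Let $H\in W^{1,p}(B_s^+)$ be free, and let $H^\tau$ be its Taylor polynomial of degree $\tau\ge2$ at $0$. Then $H^\tau$ is free, and
\begin{align*}
m_{H^\tau}(r)&\le C\tau^a(r/s)^\tau m_H(s)\qquad\text{for }r\ge s,\\
m_{H-H^\tau}(r)&\le C\tau^a(r/s)^\tau m_H(s)\qquad\text{for }r\le s.
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $s=1$, that $m_H(1)=1$, and that $H$ has mean zero. Then each derivative of $H$ is bounded by a fixed power of $(1-|y|)^{-1}$, up to a constant. Call a function on $B_1^+$ \emph{tame} if it has a biharmonic extension to $B_1$ with bounds of this form. We claim that $H$ is tame. In case (S) this follows by even reflection.

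In case (E), $q=\dv H$ is harmonic and $\mu\Delta H=-(\lambda+\mu)\nabla q$. Let $g$ be $q$ or a component of $H$. If $\p_ng$ is tame, then so is $g$. Indeed, the bilaplacian of the extension $g(y',0)+\int_0^{y_n}\p_ng$ is independent of $y_n$ and vanishes for $y_n>0$. Now
$$V=\sigma_0(H)e_n+(\lambda+\mu)y_n\nabla q$$
is harmonic and vanishes for $y_n=0$, so it is tame by odd reflection. Since $\dv V=(\lambda+\mu)\p_nq$, the function $q$ is tame, with a harmonic extension. Hence $\sigma_0(H)e_n$ is tame. Its last component $\lambda q+2\mu\p_nH_n$ shows that $H_n$ is tame. Its other components $\mu(\p_nH_j+\p_jH_n)$ then show that each $H_j$ is tame.

The functions $q$ and $H+\frac{\lambda+\mu}{2\mu}\,q\,y$ are now harmonic in $B_1$ and bounded by $C(1-|y|)^{-a}$. In case (S) the same is true of $H$. Expand them in spherical harmonics, and estimate the term of degree $k$ on the sphere of radius $1-1/(k+2)$. We obtain $H=\sum_kP_k$, where $P_k$ is a homogeneous polynomial of degree $k$ and $m_{P_k}(r)\le Ck^ar^k$. Each $P_k$ is free, by homogeneity of the equation and of the boundary condition.

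Summing over $k\le\tau$ gives the first inequality. Summing over $k>\tau$ gives the second for $r\le1-1/\tau$. For $1-1/\tau\le r\le1$ we have $r^\tau\ge1/4$, and the second inequality follows from the first.
\end{proof}

\begin{lemma}\label{singular}
For each even $\tau\ge2$ there is $W$, smooth and free in $\overline{\R^n_+}\setminus\{0\}$ and homogeneous of degree $2-n-\tau$, such that
$$W=|y|^{2-n-\tau}\dir\quad\text{for }y_n=0,\qquad|W|+|\nabla W|\le C\tau^a\quad\text{for }|y|=1.$$
\end{lemma}

\begin{proof}
Let $Z$ be the zonal polynomial of odd degree $\tau-1=2l+1$ in dimension $n$, normalized by $Z(1)=1$. Then $|Z|\le1$ on $[-1,1]$. For $n=2$ we have $|Z'(0)|=\tau-1$. For $n\ge3$, the formulas for Gegenbauer polynomials give
$$|Z'(0)|=(n-2)\binom{l+n/2-1}{l}\binom{\tau+n-4}{\tau-1}^{-1}\ge c\tau^{-n}.$$
The function $G=|y|^{3-n-\tau}Z(y_n/|y|)/Z'(0)$ is harmonic and odd in $y_n$. So $g=\p_nG$ is even in $y_n$, and it equals $|y|^{2-n-\tau}$ for $y_n=0$. By interior estimates on balls of radius $1/\tau$, the derivatives of $G$ up to order three are $O(\tau^a)$ on the unit sphere.

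In case (S), take $W=g$. In case (E), put $k=\mu/(\lambda+\mu)$ and
$$V=(1+2k)g\,e_n-k\nabla G-y_n\nabla g.$$
Then $\Delta V=-2\nabla\p_ng$ and $\dv V=2k\p_ng$, so $V$ solves the Lam\'e system. For $y_n=0$ and $j<n$ we have $\p_nV_j+\p_jV_n=0$. There the normal stress is a multiple of $\p_ng=0$, and $V=(1+k)g\,e_n$. Take $W=V/(1+k)$.
\end{proof}

We now write $u$ in the coordinates $y=(x',d(x))$, without changing its components, and put $m=m_u$. In $B_{1/2}^+$ we have
\begin{equation}\label{flattened}
\int\sigma_0(u):\nabla w=\int F:\nabla w+\int w\cdot d\trac,\qquad|F|\le C|y||\nabla u|,
\end{equation}
and \eqref{cone} still holds. Testing with $W$ computes one moment of $\trac$, and by positivity this moment bounds the weighted mass of $\trac$. This use of positivity goes back to the local Hopf lemma of Baouendi and Rothschild \cite{BR} for harmonic functions.

\begin{proposition}\label{convex}
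There are $A\ge1$ and $C_2$, depending only on $n,c_0,C_0,K$, with the following property. If $\tau\ge2$ is even, $\rho\le1/4$ and $C_2\tau^A\rho\le1$, then
$$s^{-\tau}m(s)\le C_2\tau^A\big(r^{-\tau}m(r)+\rho^{-\tau}m(\rho)\big),\qquad0<r\le s\le\rho.$$
\end{proposition}

\begin{proof}
Let $s_j=\rho(1+1/\tau)^{-j}$. Note that $s^{-\tau}m(s)\le C\tilde s^{-\tau}m(\tilde s)$ whenever $s\le\tilde s\le(1+1/\tau)^2s$. We may therefore assume that $r=s_J$ with $J\ge1$. Put
$$\mathcal B=r^{-\tau}m(r)+\rho^{-\tau}m(\rho),\qquad S=\sup_{r\le s\le\rho}s^{-\tau}m(s)<\infty.$$
Divide $B_{s_1}$ into the shells $\Theta_j=\{s_{j+1}\le|y|<s_j\}$, $1\le j\le J$, and the ball $\Theta_{J+1}=B_{s_{J+1}}$. Set
$$\eta_j=s_j^{1-n/p}\|F\|_{L^p(\Theta_j)}+s_j^{2-n}|\trac|(\Theta_j).$$
We first show that
\begin{equation}\label{mass}
\sum_{j=1}^{J+1}s_j^{-\tau}\eta_j\le C\tau^a(\mathcal B+\rho S).
\end{equation}

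The terms containing $F$ contribute at most $CS\sum s_j\le C\tau\rho S$. Test \eqref{flattened} with $\dir$ times a nonnegative cutoff which equals one on $\Theta_{J+1}$ and vanishes outside $B_r$. This gives $|\trac|(\Theta_{J+1})\le C\tau r^{n-2}m(r)$.

For the rest of $\trac$, take a cutoff $\chi\ge0$ which equals one for $s_{J+1}\le|y|\le s_1$, vanishes unless $s_{J+2}<|y|<\rho$, and satisfies $|\nabla\chi|\le C\tau/|y|$. By \eqref{cone}, \eqref{flattened} and Lemma \ref{singular},
\begin{equation}\label{moment}
K^{-1}\int\chi|y|^{2-n-\tau}d|\trac|\le\int\sigma_0(u):\nabla(\chi W)-\int F:\nabla(\chi W).
\end{equation}
We have $|\nabla(\chi W)|\le C\tau^a|y|^{1-n-\tau}$ and $\|\nabla u\|_{L^1(B_s^+)}\le Cs^{n-1}m(s)$. Summing over shells bounds the last integral by $C\tau^a\rho S$.

Let $\bar u_r$ and $\bar u_\rho$ be the means of $u$ over $B_r^+$ and $B_\rho^+$. Define $\tilde u=\chi u+(1-\chi)\bar u_r$ for $|y|<s_{J+1}$, and $\tilde u=\chi u+(1-\chi)\bar u_\rho$ elsewhere. Then
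$$\int_{\R^n_+}\sigma_0(\tilde u):\nabla W=0.$$
To see this, take $\zeta\in C_c^\infty$ equal to one near $0$. Since $W$ is free away from $0$, the integral does not change when $\tilde u$ is replaced by $(\bar u_r-\bar u_\rho)\zeta(y/s)$, for any $s>0$. By homogeneity it is then a constant times $s^{-\tau}$, so it vanishes.

Subtract this integral from the first integral on the right of \eqref{moment}. The integrands cancel except on the two shells where $\nabla\chi\ne0$. By Poincar\'e's inequality these shells contribute at most $C\tau^a\mathcal B$. This proves \eqref{mass}.

\smallskip
Let $v_j$ be the solution in \eqref{solve} for the restrictions of $F$ and $\trac$ to $\Theta_j$. Then $m_{v_j}(s)\le C\eta_j$ for $s\ge s_{j+1}$. For $j\le J$, the function $v_j$ is free in $B_{s_{j+1}}^+$. The two parts of Lemma \ref{taylor} give
$$m_{v_j-v_j^\tau}(s)\le C\tau^a(s/s_j)^\tau\eta_j\qquad\text{for all }s>0.$$
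By \eqref{mass}, the sum $v=v_{J+1}+\sum_{j\le J}(v_j-v_j^\tau)$ therefore satisfies
$$s^{-\tau}m_v(s)\le C\tau^a(\mathcal B+\rho S),\qquad s\ge r.$$
The difference $H=u-v$ is free in $B_{s_1}^+$. Apply Lemma \ref{taylor} to $H^\tau$ with base radius $r$, and to $H-H^\tau$ with base radius $s_1$. For $r\le s\le s_1$ we get
$$s^{-\tau}m_H(s)\le C\tau^a\big(r^{-\tau}m_H(r)+s_1^{-\tau}m_H(s_1)\big)\le C\tau^a(\mathcal B+\rho S).$$
Hence $S\le C\tau^A(\mathcal B+\rho S)$ for some $A=A(n)$. The last term is absorbed when $C\tau^A\rho\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
By Proposition \ref{subexp} it is enough to consider small $r$. Subtract from $u$ an element of $\mathcal R$, depending on $r$, such that
\begin{equation}\label{korn-r}
m(r)\le Cr^{1-n/p}\|\ns u\|_{L^p(\omega_{2r})}.
\end{equation}
The constants below do not depend on this element. Let $\beta=1/(4A)$. For $\rho\le1/4$, Proposition \ref{subexp} gives
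$$m(\rho/2)\ge cE(\rho/4)\ge\exp(-C\rho^{-\beta}).$$
By Korn's inequality on $\omega_1$, the gradient $\nabla_xu$ is a constant plus a function bounded in $L^p$. Hence
$$m(\rho)\le C\big(\rho^{1-n/p}+m(\rho/2)\big)\le\exp(C\rho^{-\beta})\,m(\rho/2).$$
Let $\tau$ be the least even integer above $\rho^{-2\beta}$. Then $\tau^A\rho=O(\rho^{1/2})$, and we can fix $\rho$ so small that
$$C_2\tau^A\rho\le1,\qquad C_2\tau^A2^{-\tau}\exp(C\rho^{-\beta})\le1/2.$$
Apply Proposition \ref{convex} with $s=\rho/2$. The term containing $m(\rho)$ is absorbed, which leaves $m(r)\ge cr^\tau$ for $r\le\rho/2$. By \eqref{korn-r}, $\|\ns u\|_{L^p(\omega_{2r})}\ge cr^{\tau+n}$. Lemma \ref{three-bdry} with $k=2$ now gives $E(r)\ge cr^Q$, and H\"older's inequality gives the bound in $L^2$.
\end{proof}

\section{Inverse obstacle problem}\label{sec-inverse}

From now on, constants depend on the data listed in Theorem \ref{main}. We may decrease $r_0$ so that it is less than the width of a tubular neighborhood of $\p\Omega$. Then the collar $\mathcal C=\{x\in\Omega:\dist(x,\p\Omega)<r_0/2\}$ is connected. Fix a small ball $B_*\subset\mathcal C$ centered at distance $r_0/4$ from $\p\Omega$.

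For $O\in\mathcal A$, let $b$ be the signed distance to $\p O$, positive outside $O$. There is a uniform $r_1\in(0,r_0/4)$ with the following standard properties; see \cite[Section 3]{W}. Both $\overline O$ and $\R^n\setminus O$ are unions of closed balls of radius $r_1$. The function $b$ is bounded in $C^2(\{|b|<r_1\})$. The sets $\{x\in\Omega:\dist(x,O\cup\p\Omega)>s\}$ are connected for $s<r_1$.

In particular, Korn's inequality holds uniformly on $\Omega\setminus\overline O$. Testing \eqref{VI} with an extension of $u_0$ supported in $\overline{\mathcal C}$ gives $\|u\|_{H^1}\le C$. We also have
\begin{equation}\label{lower}
\|\ns u\|_{L^2(B(x,s))}\ge c(s)>0\qquad\text{if }x\in\Omega,\ \dist(x,O\cup\p\Omega)\ge2s.
\end{equation}
By \eqref{three}, it suffices to prove this for the ball $B_*$. If it failed there, a sequence of Signorini solutions would converge weakly in $H^1(\mathcal C)$ to a solution with zero strain in $B_*$. By unique continuation the limit would lie in $\mathcal R$. The traces converge in $L^2(\p\Omega)$, so this contradicts \eqref{data}.

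The next lemma bounds the work on surfaces parallel to $\p O$ in an integrated sense. It replaces the pointwise bound used in \cite{W}, and is the reason why we need no regularity hypothesis. Its proof adapts the classical method of tangential differences; compare \cite{K}.

\begin{lemma}\label{work}
Let $u$ be the Signorini solution for $O\in\mathcal A$, and put $J=\sigma(u)^Tu$. For every Lipschitz function $\phi$ vanishing near $\p\Omega$,
\begin{equation}\label{workless}
\int_{\Omega\setminus\overline O}\phi\,\sigma(u):\nabla u=-\int_{\Omega\setminus\overline O}J\cdot\nabla\phi.
\end{equation}
Moreover, for small $r$,
\begin{equation}\label{wall}
\int_{\{0<b<r\}}|J\cdot\nabla b|\le Cr^{1+\alpha/2}.
\end{equation}
\end{lemma}

\begin{proof}
The functions $(1\pm\delta\phi)u$ belong to $\mathcal K$ for small $\delta$, which gives \eqref{workless}.

For \eqref{wall} we work in a boundary chart $y=(x',d(x))$, $d=x_n-\psi(x')$, on boxes of fixed size. Let $s=(1+\alpha)/2$. In case (E), let $q(\cdot,y_n)$ be the mollification of $\nabla\psi$ at scale $y_n$. Then $q$ is Lipschitz, and for tangential vectors $h$,
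\begin{equation}\label{modulus}
|\nabla q(y+h)-\nabla q(y)|\le C\min\big(|h|^\alpha,|h|y_n^{\alpha-1}\big)\le C|h|^sy_n^{(\alpha-1)/2}.
\end{equation}
In the unknown $v=(u',u_n-q\cdot u')$, the constraint becomes $v_n\ge0$ for $y_n=0$. In case (S), put $v=u$. In both cases $u=\mathcal Qv$ with $\mathcal Q$ Lipschitz and invertible. The symmetric form in \eqref{VI} becomes
$$\mathfrak a(v,w)=\int\mathbb A\big(\mathcal Q\nabla v+(\nabla\mathcal Q)v\big):\big(\mathcal Q\nabla w+(\nabla\mathcal Q)w\big)\,dy,$$
where $\mathbb A$ is Lipschitz and $\nabla\mathcal Q$ satisfies \eqref{modulus}.

Let $v_h$ and $\mathfrak a_h$ be the translates of $v$ and $\mathfrak a$ by $h$. Put $w=v_h-v$, so that $\|w\|_{L^2}\le C|h|$, and let $0\le\chi\le1$ be a cutoff. The convex combinations $v+\chi^2w$ and $v_h-\chi^2w$ satisfy the constraint. Adding the two variational inequalities gives
$$\mathfrak a(w,\chi^2w)\le(\mathfrak a-\mathfrak a_h)(v_h,\chi^2w).$$
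By Korn's inequality, the left side is at least $c\|\chi w\|_{H^1}^2-C|h|^2$. The trace inequality on the planes $y_n=\text{const}$ gives $\|y_n^{(\alpha-1)/2}v_h\|_{L^2}\le C$. So by \eqref{modulus} the right side is at most
$$C|h|^s\|\chi w\|_{H^1}+C|h|^\alpha\|w\|_{L^2}.$$
Hence $\|\chi w\|_{H^1}\le C|h|^s$. Using \eqref{modulus} once more, we obtain on a smaller box
\begin{equation}\label{besov}
\|\sigma(u)(\cdot+h)-\sigma(u)\|_{L^2}\le C|h|^s.
\end{equation}

Put $T=\sigma(u)\nabla d$. In the coordinates $y$, the equation reads $\p_nT=-\sum_{j<n}\p_j(\sigma(u)e_j)$. Let $T^\delta$ be the tangential mollification of $T$ at scale $\delta$. By \eqref{besov},
$$\|T-T^\delta\|_{L^2}\le C\delta^s,\qquad\|\p_nT^\delta\|_{L^2}\le C\delta^{s-1}.$$
Thus $\|T(\cdot+\delta e_n)-T\|_{L^2}\le C\delta^s$. We apply the one-dimensional embedding $B^s_{2,\infty}\subset C^{s-1/2}$ to functions with values in $L^2$. It shows that $y_n\mapsto T(\cdot,y_n)$ is H\"older continuous with exponent $\alpha/2$, up to $y_n=0$. The same is true of $u$, since $u\in H^1$. Hence $j=J\cdot\nabla d=T\cdot u$ is H\"older continuous in $y_n$, with exponent $\alpha/2$ and values in $L^1$.

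Taking $\phi=\zeta(y')(1-y_n/\delta)_+$ in \eqref{workless} and letting $\delta\to0$ shows that $j(\cdot,0)=0$. Therefore $\|j(\cdot,y_n)\|_{L^1}\le Cy_n^{\alpha/2}$. Finally, in $\{0<b<r\}$ we have $\nabla b=\nabla d/|\nabla d|+O(r)$, and the $L^1$ norm of $J$ over this set is $O(r^{1/2})$. Summing over the charts gives \eqref{wall}.
\end{proof}

We can now estimate the distance between two obstacles. Steps 1--3 below follow the scheme of \cite{ABRV,MR}, with the parallel surfaces and the comparison of signed distances used in \cite{W}. Theorem \ref{order} enters in Step 4.

\begin{proof}[Proof of Theorem \ref{main}]
For part (1) we may assume that $\varepsilon$ is small. Put $w=u_1-u_2$ and $b=\min(b_1,b_2)$, where $b_i$ is the signed distance for $O_i$. Let $\varrho$ be the supremum of the radii of balls contained in $O_2\setminus\overline{O_1}$ or in $O_1\setminus\overline{O_2}$, with $\varrho=0$ if there are none.

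\smallskip
\emph{Step 1: continuation from $\Sigma$.} Extend $w$ by zero to a small fixed ball $B$ centered on $\Sigma$. Then $w\in H^1(B)$, and $\|\dv\sigma(w)\|_{H^{-1}(B)}\le C\varepsilon$ by \eqref{error}. After subtracting a function of size $O(\varepsilon)$ in $H_0^1(B)$, we obtain a solution which is bounded in $H^1(B)$ and is $O(\varepsilon)$ in $L^2(B\setminus\Omega)$. Using \eqref{three} first in $B$ and then in $\mathcal C$ gives $\|w\|_{L^2(B_*)}\le C\varepsilon^c$.

For small $r$, let $G_r$ be the component of $\Omega\cap\{b>r\}$ containing $\mathcal C$, and let $L_r=G_r\cap\{b<2r\}$. For $x\in L_r$, we pass from $B_*$ to a ball $B(x,cr)$ by repeated use of \eqref{three} in $\Omega\cap\{b>0\}$. Let $N(r)$ bound the number of steps needed. Interior estimates then give
\begin{equation}\label{small}
\sup_{L_r}|Dw|\le Cr^{-n}\varepsilon^{c\vartheta^{N(r)}}.
\end{equation}
A path in $G_r$ from $x$ to $B_*$ can be chosen at distance at least $r_0/4$ from $\p\Omega$. By counting volume, we can therefore always take $N(r)\le Cr^{-n}$.

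\smallskip
\emph{Step 2: the energy between the obstacles.} Let $\phi=(2-b/r)_+$ in $G_r$ and $\phi=1$ in $\Omega\setminus G_r$. This function is Lipschitz, vanishes near $\p\Omega$, and equals one on $O_1\cup O_2$. By \eqref{workless},
$$c\,\|\ns u_1\|_{L^2(O_2\setminus\overline{O_1})}^2\le\frac1r\int_{L_r}|J_1\cdot\nabla b|.$$
Almost everywhere on $\{b=b_i\}$ we have $\nabla b=\nabla b_i$. Where $b=b_1$ we use \eqref{wall} for $u_1$. Where $b=b_2$ we use \eqref{wall} for $u_2$, together with $J_1-J_2=\sigma(w)^Tu_1+\sigma(u_2)^Tw$ and \eqref{small}. The same argument applies with the indices exchanged. Thus
\begin{equation}\label{energy}
\|\ns u_1\|_{L^2(O_2\setminus\overline{O_1})}^2+\|\ns u_2\|_{L^2(O_1\setminus\overline{O_2})}^2\le C\big(r^{\alpha/2}+r^{-n-1}\varepsilon^{c\vartheta^{N(r)}}\big).
\end{equation}
Choosing first $r$ and then $\varepsilon$ small makes the right side as small as we wish. By \eqref{lower}, $\varrho\to0$ as $\varepsilon\to0$, uniformly over $\mathcal A$.

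\smallskip
\emph{Step 3: short chains.} We may now assume that $\varrho$ is small compared with $r_1$. If a point of $\overline{O_2}$ has distance $s>0$ from $O_1$, then $O_2\setminus\overline{O_1}$ contains a ball of radius $\min(s/2,r_1)$. Hence $s\le2\varrho$. The same holds for the complements, and with the indices exchanged. Therefore
\begin{equation}\label{distance}
d_H(\p O_1,\p O_2)\le\|b_1-b_2\|_{L^\infty}\le4\varrho.
\end{equation}
By interpolation with the $C^2$ bounds, $|\nabla b_1-\nabla b_2|\le1/2$ in $\{|b_1|<r_1/2\}$. So for $x\in L_r$,
$$b\big(x+s\nabla b_1(x)\big)\ge r+s/2,\qquad0\le s\le r_1/4.$$
Along this segment the radii in the chain can grow geometrically. Its endpoint is joined to $B_*$ within $\{\dist(\cdot,O_1\cup\p\Omega)>r_1/8\}$, where $b\ge r_1/16$. Hence we can take $N(r)\le C|\log r|$, so that $\vartheta^{N(r)}\ge r^M$ for some constant $M$. With $r=|\log\varepsilon|^{-1/(2M)}$, the right side of \eqref{energy} is at most $C|\log\varepsilon|^{-\alpha/(4M)}$.

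\smallskip
\emph{Step 4: the lower bound.} Suppose that $\varrho>0$. After exchanging the indices if necessary, there is a ball $B(x,\varrho/2)\subset O_2\setminus\overline{O_1}$. By Step 3, $s=b_1(x)$ lies in $[\varrho/2,2\varrho]$. In the boundary coordinates at the point of $\p O_1$ nearest to $x$, we have $x=se_n$ and
$$B(se_n,s/4)\subset O_2\setminus\overline{O_1}.$$

We check \eqref{cone} for $u_1$ near the origin. In case (E), by \eqref{VI}, the functional $v\mapsto\int\sigma(u_1):\nabla v$ is nonnegative on local Lipschitz fields with $v\cdot\nu\le0$ on $\p O_1$. In particular, it vanishes on tangential fields. It is therefore represented by $\trac=-P\nu$ with a nonnegative measure $P$. Since $-\nu$ is close to $e_n$, condition \eqref{cone} holds with $K=2$. In case (S), the same argument shows that $\trac$ is a nonnegative measure.

After a fixed dilation and normalization, \eqref{lower} and the $H^1$ bound give the remaining hypotheses of Theorem \ref{order}. Hence
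$$c\varrho^{2Q}\le\|\ns u_1\|_{L^2(B(se_n,s/4))}^2\le C|\log\varepsilon|^{-\alpha/(4M)}.$$
Together with \eqref{distance}, this proves part (1).

\smallskip
For part (2), place $c\delta^{1-n}$ disjoint bumps of width $\delta$ and height $c\delta^{2+\alpha}$ on the unit sphere. Including or omitting each bump gives $2^{c\delta^{1-n}}$ obstacles in $\mathcal A$. They are contained in $B_{3/2}$, and their boundaries have mutual Hausdorff distance at least $c\delta^{2+\alpha}$.

The corresponding solutions are bounded in $H^1(B_4\setminus\overline{B_{3/2}})$, and they solve an elliptic system with constant coefficients there. So they are uniformly analytic on the shell $\{2\le|x|\le3\}$. On finitely many balls covering this shell, take Taylor polynomials of degree $C|\log\varepsilon|$ and round their coefficients. This divides the solutions into at most $\exp(C|\log\varepsilon|^{n+1})$ classes, such that two solutions in one class differ by at most $\varepsilon^2$ on the shell. Their difference vanishes on $\p\Omega$, so Caccioppoli's inequality bounds its norm in $H^1(B_4\setminus\overline{B_3})$ by $C\varepsilon^2$. Hence they satisfy \eqref{error} when $\varepsilon$ is small.

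Take $\delta^{1-n}$ to be a large multiple of $|\log\varepsilon|^{n+1}$. Then two different obstacles fall in the same class, and their boundaries are at Hausdorff distance at least $c|\log\varepsilon|^{-(2+\alpha)(n+1)/(n-1)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II}, Comm. Pure Appl. Math. \textbf{17} (1964), 35--92.

\bibitem{ABRV} G. Alessandrini, E. Beretta, E. Rosset, S. Vessella, \emph{Optimal stability for inverse elliptic boundary value problems with unknown boundaries}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{29} (2000), 755--806.

\bibitem{AM} G. Alessandrini, A. Morassi, \emph{Strong unique continuation for the Lam\'e system of elasticity}, Comm. PDE \textbf{26} (2001), 1787--1810.

\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset, S. Vessella, \emph{The stability for the Cauchy problem for elliptic equations}, Inverse Problems \textbf{25} (2009), 123004.

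\bibitem{ARV} G. Alessandrini, E. Rosset, S. Vessella, \emph{Optimal three spheres inequality at the boundary for the Kirchhoff--Love plate's equation with Dirichlet conditions}, arXiv:1802.08631.

\bibitem{ACS} I. Athanasopoulos, L. Caffarelli, S. Salsa, \emph{The structure of the free boundary for lower dimensional obstacle problems}, Amer. J. Math. \textbf{130} (2008), 485--498.

\bibitem{BR} M. S. Baouendi, L. P. Rothschild, \emph{A local Hopf lemma and unique continuation for harmonic functions}, Internat. Math. Res. Notices (1993), 245--251.

\bibitem{CLLOZ} C. I. C\^arstea, M. Lassas, J. Lu, L. Oksanen, Z. Zhao, \emph{An inverse free boundary problem}, arXiv:2608.21153.

\bibitem{DLLO} M. V. de Hoop, M. Lassas, J. Lu, L. Oksanen, \emph{Stable recovery of coefficients in an inverse fault friction problem}, arXiv:2310.12698.

\bibitem{DLLOZ} M. V. de Hoop, M. Lassas, J. Lu, L. Oksanen, Z. Zhao, \emph{An inverse Signorini obstacle problem}, preprint.

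\bibitem{DR} M. Di Cristo, L. Rondi, \emph{Examples of exponential instability for inverse inclusion and scattering problems}, Inverse Problems \textbf{19} (2003), 685--701.

\bibitem{D} R. J. Duffin, \emph{Analytic continuation in elasticity}, J. Rational Mech. Anal. \textbf{5} (1956), 939--950.

\bibitem{H} L. H\"ormander, \emph{Linear partial differential operators}, Springer, 1963.

\bibitem{K} D. Kinderlehrer, \emph{Remarks about Signorini's problem in linear elasticity}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{8} (1981), 605--645.

\bibitem{KRS} H. Koch, A. R\"uland, W. Shi, \emph{The variable coefficient thin obstacle problem: Carleman inequalities}, Adv. Math. \textbf{301} (2016), 820--866.

\bibitem{KN} I. Kukavica, K. Nystr\"om, \emph{Unique continuation on the boundary for Dini domains}, Proc. Amer. Math. Soc. \textbf{126} (1998), 441--446.

\bibitem{LR} G. Lebeau, L. Robbiano, \emph{Stabilisation de l'\'equation des ondes par le bord}, Duke Math. J. \textbf{86} (1997), 465--491.

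\bibitem{Ma} N. Mandache, \emph{Exponential instability in an inverse problem for the Schr\"odinger equation}, Inverse Problems \textbf{17} (2001), 1435--1444.

\bibitem{MR} A. Morassi, E. Rosset, \emph{Stable determination of cavities in elastic bodies}, Inverse Problems \textbf{20} (2004), 453--480.

\bibitem{MRV} A. Morassi, E. Rosset, S. Vessella, \emph{Optimal identification of cavities in the Generalized Plane Stress problem in linear elasticity}, J. Eur. Math. Soc. \textbf{25} (2023), 681--702.

\bibitem{W} W. Wang, \emph{Stability for an inverse Signorini obstacle problem}, arXiv:2612.11462.

\bibitem{Z} Z. Zhao, \emph{An inverse problem for inhomogeneous Signorini obstacle}, arXiv:2605.15091.

\end{thebibliography}
\end{document}
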